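\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\E}[1]{\mathsf{E}\!\left[#1\right]}
\newcommand{\Ent}{\mathsf{H}}

\title{A Short Proof that Multipath Channels of\\ Large Delay Spread Have Bounded Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Koch and Lapidoth proved that a non-coherent multipath fading channel has bounded capacity whenever the ratios of consecutive path variances stay away from zero. We give a short proof, in which the receiver is told the order of magnitude of the variance of each output. For memoryless Gaussian paths with geometrically decaying variances, the resulting bound determines the high-SNR capacity to within an additive constant.
\end{abstract}

\section{Introduction}
\label{sec:intro}
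This paper concerns non-coherent fading channels at high signal-to-noise ratio (SNR). With a single path of finite entropy rate, capacity grows like $\log\log\SNR$ \cite{LM}. With infinitely many paths it need not grow without bound: Koch and Lapidoth \cite{KL08} showed that it is bounded if the variances of the path gains decay at most geometrically. See \cite{KLS} for a similar result on channels that heat up, and \cite{VK} for one on interference networks.

The proof in \cite{KL08} applies the duality bound of \cite{LM} to a Cauchy-type output density whose scale is set by an earlier output. The logarithmic moments of the outputs must then be bounded from below, which is done with two further lemmas from \cite{LM}. The simplest proof we know of is the one in the journal version \cite[Sec.~5.1]{KL10}. It uses the same density but lets most of these moments cancel. It bounds the remaining ones by a stochastic-ordering lemma from \cite{LM}, and it treats the first few outputs separately.

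Here we dispense with duality, with logarithmic moments of the outputs, and with the separate initial segment. We tell the receiver the variance of each output, given the inputs, to within a factor of $e$. After this disclosure an output carries only a bounded amount of information. The disclosure itself is also cheap. The logarithm of the variance can fall only at a bounded rate, and over a long block it cannot rise much more than it falls, so its increments are bounded on average.

Two ingredients are shared with \cite{KL08} and \cite{KL10}: the comparison \eqref{eq:lag} of the path variances, and the bound \eqref{eq:lower}, which comes from the entropy power inequality. Both are proved below. Giving the receiver a discrete function of the input magnitudes is a familiar device in converses; see, e.g., \cite{L05}.

\subsection{Channel Model}
We use the model of \cite{KL08}. The complex inputs $x_1,x_2,\ldots$ produce the outputs
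\begin{equation}
  Y_k=\sum_{\ell=0}^{k-1}H_k^{(\ell)}x_{k-\ell}+Z_k,\qquad k=1,2,\ldots
  \label{eq:channel}
\end{equation}
The noise samples $Z_k$ are independent and identically distributed (IID) circularly-symmetric complex Gaussians of mean zero and variance $\sigma^2>0$. The gain of path $\ell\ge0$ is a stationary complex process $\{H_k^{(\ell)}\}_{k\ge1}$, not necessarily Gaussian, with mean zero, variance $\alpha_\ell$, and differential entropy rate $h_\ell$. The gain processes, the noise, and the input sequence are mutually independent. The terminals know the laws of the gains but not their values.

Let $\mathcal{L}\triangleq\{\ell:\alpha_\ell>0\}$. With logarithms taken to base $e$, we assume that
\begin{IEEEeqnarray}{rCl}
  \bar\alpha&\triangleq&\sup_{\ell\ge0}\alpha_\ell<\infty,\label{eq:alpha}\\
  \Delta&\triangleq&\sup_{\ell\in\mathcal{L}}\bigl\{\log(\pi e\alpha_\ell)-h_\ell\bigr\}<\infty.\label{eq:Delta}
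\end{IEEEeqnarray}
Since Gaussians maximize differential entropy, $\Delta\ge0$. The assumptions in \cite{KL08} are \eqref{eq:alpha} and $\inf_{\ell\in\mathcal{L}}h_\ell>-\infty$. Together they imply \eqref{eq:Delta}, so every channel considered there is covered here.\footnote{Condition \eqref{eq:Delta} is what the proof in \cite{KL08} actually uses. Unlike $\inf_{\ell\in\mathcal{L}}h_\ell>-\infty$, it allows positive variances that tend to zero.}

\subsection{Channel Capacity}
Writing $X_1^n$ for $(X_1,\ldots,X_n)$, let
\begin{equation}
  C(\SNR)\triangleq\varliminf_{n\to\infty}\frac1n\sup I(X_1^n;Y_1^n).
  \label{eq:capacity}
\end{equation}
The supremum is taken over the laws of $X_1^n$ for which
\begin{equation}
  \frac1n\sum_{k=1}^n\E{|X_k|^2}\le\sigma^2\,\SNR.
  \label{eq:power}
\end{equation}
Dividing inputs and outputs by $\sigma$, we may and do take $\sigma^2=1$.

\subsection{Main Result}
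\begin{theorem}[Koch and Lapidoth \cite{KL08}]
\label{thm:main}
For the channel \eqref{eq:channel},
\begin{equation}
  \left(\varliminf_{\ell\to\infty}\frac{\alpha_{\ell+1}}{\alpha_\ell}>0\right)
  \Longrightarrow
  \left(\sup_{\SNR>0}C(\SNR)<\infty\right),
  \label{eq:main}
\end{equation}
with the conventions $0/0=0$ and $a/0=\infty$ for $a>0$.
\end{theorem}

We shall see that the hypothesis provides integers $m\ge1$ and $b\ge0$ with
\begin{equation}
  \alpha_{\ell+m}\ge e^{-b}\alpha_\ell,\qquad \ell=0,1,\ldots,
  \label{eq:lag}
\end{equation}
and that \eqref{eq:lag} implies
\begin{equation}
  C(\SNR)\le 2+\Delta+\log(1+b),\qquad \SNR>0.
  \label{eq:explicit}
\end{equation}
As in \cite{KL08}, the bound remains valid with a limit superior in \eqref{eq:capacity}. Section~\ref{sec:proof} contains the entire proof. Section~\ref{sec:geometric} shows that the dependence of \eqref{eq:explicit} on $b$ is the right one.

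\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
By hypothesis, there are $m\ge1$ and $\rho>0$ such that $\alpha_\ell>0$ and $\alpha_{\ell+1}\ge\rho\alpha_\ell$ for all $\ell\ge m$. The ratios $\alpha_\ell/\alpha_{\ell+m}$ are thus finite for all $\ell\ge0$ and at most $\rho^{-m}$ for $\ell\ge m$. They are therefore bounded, which gives \eqref{eq:lag}.

Fix an input law satisfying \eqref{eq:power}, and for $1\le k\le n$ define
\begin{equation}
  S_k\triangleq1+\sum_{\ell=0}^{k-1}\alpha_\ell|X_{k-\ell}|^2,
  \qquad N_k\triangleq\lceil\log S_k\rceil.
  \label{eq:SN}
\end{equation}
Thus $S_k$ is the second moment of $Y_k$ given $X_1^n$. For $k\le0$ set $S_k=1$ and $N_k=0$. Because $N_1^n$ is a discrete function of $X_1^n$,
\begin{IEEEeqnarray}{rCl}
  \IEEEeqnarraymulticol{3}{l}{I(X_1^n;Y_1^n)=I(N_1^n;Y_1^n)+h(Y_1^n|N_1^n)-h(Y_1^n|X_1^n)}\nonumber\\
  \quad&\le&\Ent(N_1^n)+\sum_{k=1}^n\Bigl(h(Y_k|N_k)-h(Y_k|X_1^n,Y_1^{k-1})\Bigr),\IEEEeqnarraynumspace
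  \label{eq:split}
\end{IEEEeqnarray}
where $\Ent(\cdot)$ is discrete entropy, and where we used the chain rule and dropped some conditioning.\footnote{Each differential entropy in the sum lies between $h(Z_k)$ and $\log(\pi e\E{S_k})$, so all of them are finite.} We take the three entropies in the last line in turn.

We start with $\Ent(N_1^n)$. Discarding the paths $\ell<m$ in \eqref{eq:SN} and applying \eqref{eq:lag} to the others gives $S_k\ge e^{-b}S_{k-m}$. Hence
\begin{equation*}
  D_k\triangleq N_k-N_{k-m}+b,\qquad k=1,\ldots,n,
\end{equation*}
are nonnegative integers, and they determine $N_1^n$. Their sum telescopes, so
\begin{IEEEeqnarray}{rCl}
  \frac1n\sum_{k=1}^n\E{D_k}&=&b+\frac1n\sum_{k=n-m+1}^n\E{N_k}\le b+\epsilon_n,\IEEEeqnarraynumspace
  \label{eq:mean}\\
  \epsilon_n&\triangleq&\frac mn\bigl(1+\log(1+\bar\alpha\,n\,\SNR)\bigr),\nonumber
\end{IEEEeqnarray}
where the inequality holds because $\E{N_k}\le1+\log\E{S_k}$ by Jensen's inequality and $\E{S_k}\le1+\bar\alpha\,n\,\SNR$ by \eqref{eq:power}. Among laws of mean $\mu$ on the nonnegative integers, the geometric law has the largest entropy, namely
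\begin{equation*}
  \mu\log(1+1/\mu)+\log(1+\mu)\le1+\log(1+\mu).
\end{equation*}
By the concavity of the logarithm and \eqref{eq:mean},
\begin{equation}
  \frac1n\Ent(N_1^n)\le\frac1n\sum_{k=1}^n\Ent(D_k)\le1+\log(1+b+\epsilon_n).
  \label{eq:genie}
\end{equation}

Next, given $N_k$, the second moment of $Y_k$ is at most $e^{N_k}$. Since Gaussians maximize differential entropy \cite[Thm.~9.6.5]{CT} and $N_k\le\log S_k+1$,
\begin{equation}
  h(Y_k|N_k)\le\E{\log(\pi eS_k)}+1.
  \label{eq:upper}
\end{equation}

It remains to prove the matching lower bound
\begin{equation}
  h(Y_k|X_1^n,Y_1^{k-1})\ge\E{\log(\pi eS_k)}-\Delta.
  \label{eq:lower}
\end{equation}
Let $U_1,\ldots,U_r$ be independent complex random variables with densities and finite variances, and let $c_1,\ldots,c_r$ be complex numbers with $s\triangleq\sum_i|c_i|^2>0$. The entropy power inequality \cite[Thm.~16.6.3]{CT} states that $e^{h(\sum_ic_iU_i)}\ge\sum_i|c_i|^2e^{h(U_i)}$. By the concavity of the logarithm, it yields Lieb's form \cite{Lieb}
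\begin{equation}
  h\Bigl(\sum_ic_iU_i\Bigr)\ge\log s+\sum_i\frac{|c_i|^2}{s}\,h(U_i).
  \label{eq:epi}
\end{equation}
Now fix $X_1^n=x_1^n$. Then $Y_k=\sum_ic_iU_i$ with $s=S_k$, where the $U_i$ are $Z_k$ and the normalized gains $H_k^{(\ell)}/\sqrt{\alpha_\ell}$ for $\ell\in\mathcal{L}$, $\ell<k$. Let $G$ consist of the noise and the gains of the paths $\ell<k$ at all times before $k$. Since the processes are independent, the $U_i$ are independent given $G$, and the conditional law of each depends only on its own past. By stationarity, the entropy of a gain given a finite past is at least its entropy rate. Hence $h(U_i|G)\ge\log(\pi e)-\Delta$ for the gains, and the same holds for the noise because $\Delta\ge0$. As $G$ determines $Y_1^{k-1}$, we obtain, for this fixed input,
\begin{equation*}
  h(Y_k|Y_1^{k-1})\ge h(Y_k|G)\ge\log(\pi eS_k)-\Delta,
\end{equation*}
where the second inequality is \eqref{eq:epi}, applied for each value of $G$ and then averaged. Averaging over $X_1^n$ proves \eqref{eq:lower}.

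Substituting \eqref{eq:genie}, \eqref{eq:upper}, and \eqref{eq:lower} into \eqref{eq:split} gives
\begin{equation}
  \frac1nI(X_1^n;Y_1^n)\le2+\Delta+\log(1+b+\epsilon_n).
\end{equation}
The right-hand side does not depend on the input law, and $\epsilon_n\to0$ as $n\to\infty$ for every fixed SNR. This establishes \eqref{eq:explicit} and hence Theorem~\ref{thm:main}.

\section{Multipath Channels of Geometric Decay}
\label{sec:geometric}
Suppose that each gain process is IID circularly-symmetric Gaussian and that $\alpha_\ell=\rho^\ell$. For this channel, \cite[Sec.~4]{KL10} gives the upper bound $\frac12\log\frac1\rho+\log(2\pi)-1$. That bound is better than \eqref{eq:explicit} for moderate $\rho$, but as $\rho\downarrow0$ it is \eqref{eq:explicit} that has the correct growth.

\begin{theorem}
\label{thm:geometric}
For this channel, if $0<\rho\le1/e$ and $\SNR\ge1/\rho$, then
\begin{equation}
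  \log\log\frac1\rho-2\le C(\SNR)\le\log\log\frac1\rho+4.
\end{equation}
\end{theorem}
\begin{IEEEproof}
The upper bound is \eqref{eq:explicit} with $\Delta=0$, $m=1$, and $b=\lceil\log(1/\rho)\rceil$, for which $1+b\le3\log(1/\rho)$.

For the lower bound we use log-uniform inputs, as in \cite{LM}. Let $X_k=e^{T_k/2}$, where the $T_k$ are IID and uniform on $[0,\log(1/\rho)]$. Then $1\le|X_k|^2\le1/\rho$, so \eqref{eq:power} holds and
\begin{equation*}
  |X_k|^2\le S_k\le|X_k|^2+1+\frac1{1-\rho}\le4|X_k|^2.
\end{equation*}
The ratio $|Y_k|^2/S_k$ is a mean-one exponential random variable independent of $X_1^n$, and its logarithm has variance $\pi^2/6$. Consequently
\begin{equation*}
  \log|Y_k|^2-T_k=\log\frac{|Y_k|^2}{S_k}+\log\frac{S_k}{|X_k|^2}
\end{equation*}
has variance at most $\pi^2/6+(\log2)^2<3$, the last term being confined to $[0,\log4]$. It follows that $h(T_k|Y_k)\le\frac12\log(6\pi e)<2$, and so
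\begin{IEEEeqnarray*}{rCl}
  I(X_1^n;Y_1^n)&\ge&\sum_{k=1}^n\bigl(h(T_k)-h(T_k|Y_k)\bigr)\\
  &\ge&n\Bigl(\log\log\frac1\rho-2\Bigr).
\end{IEEEeqnarray*}
Dividing by $n$ completes the proof.
\end{IEEEproof}

Thus, up to an additive constant, capacity saturates at the value that the single-path law $\log\log\SNR$ takes at $\SNR=1/\rho$.

\end{document}
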